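\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\dghp}{\mathrm{d}_{\mathrm{GHP}}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\convdist}{\stackrel{d}{\rightarrow}}

\title{A short proof of the scaling limit of the\\ minimum spanning tree of the complete graph}
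\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices i.i.d.\ continuous weights. Addario-Berry, Broutin, Goldschmidt and Miermont proved that the minimum spanning tree, with distances divided by $n^{1/3}$, converges in the Gromov--Hausdorff--Prokhorov topology to a binary $\R$-tree of Minkowski dimension $3$ whose mass is carried by its leaves. We give a short proof of the whole of this theorem. In the critical window, the minimum spanning tree of a component is a uniform tree with an explicit bias, so it converges to a biased Brownian continuum random tree. No limit of graphs with cycles is needed. The rest follows from first moment bounds on paths and an urn martingale. The same argument shows that the Hausdorff dimension is $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

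\subsection{Some history}

Assign i.i.d.\ weights with a continuous distribution to the edges of the complete graph on $[n]=\{1,\dots,n\}$, and let $\MM^n$ be the spanning tree of least total weight, the \emph{minimum spanning tree} (MST). Kruskal's algorithm finds it by reading the edges from lightest to heaviest and keeping those that close no cycle. Hence the law of $\MM^n$ does not depend on the weight distribution. It also follows that the edges of $\MM^n$ below a given threshold form the minimum spanning trees of the components of an Erd\H{o}s--R\'enyi graph.

Early work, such as Frieze's $\zeta(3)$ theorem \cite{Frieze}, concerned the weight of $\MM^n$. Its global shape was understood much later. Addario-Berry, Broutin and Reed \cite{ABR} showed that the diameter has order $n^{1/3}$, and Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} then established a scaling limit. Our purpose is to give a simpler proof of the latter result.

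\subsection{The main result}

Let $M^n$ be the set $[n]$ with the uniform probability measure and with $n^{-1/3}$ times the graph distance of $\MM^n$. The following is Theorem~1.1 of \cite{ABGM}; the terms are defined in Section~\ref{sec:metric}.

\begin{theorem}\label{thm:main}
The spaces $M^n$ converge in distribution, for the Gromov--Hausdorff--Prokhorov topology, to a random compact measured metric space $\sM$. Almost surely, $\sM$ is a binary $\R$-tree, its leaves have full measure, and it has Minkowski dimension $3$.
\end{theorem}

The proof exhibits $\sM$ as a limit of explicitly biased Brownian trees (Theorem~\ref{thm:conv}). It also shows that two random points of $\sM$ are within distance $\rho$ with probability $O(\rho^3)$, and that the Hausdorff dimension is $3$ (Theorem~\ref{thm:dim}).

We use two limit theorems of Aldous, one for uniform trees and one for the size and surplus of a critical component. They are stated as Theorems~\ref{thm:crt} and~\ref{thm:aldous}. Apart from these we rely only on textbook facts. In particular, we assume nothing about distances in random graphs or in minimum spanning trees.

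\subsection{An outline of the proof}

As in \cite{ABGM}, we stop Kruskal's algorithm at edge density $1/n+\lambda n^{-4/3}$ and approximate $\MM^n$ by the largest tree $\MM^n_\lambda$ present at that time. There are three steps.

\emph{Convergence for fixed $\lambda$.} Given its size and surplus, a component of the random graph is a uniform connected graph. The law of its MST has an explicit density with respect to that of a uniform tree. This density is an average of a function of the distances between finitely many random vertices, and it is uniformly integrable. The convergence of $\MM^n_\lambda$ is therefore inherited from that of uniform trees.

\emph{Approximation as $\lambda\to\infty$.} The graph outside the largest component is subcritical, so the pieces that later attach to $\MM^n_\lambda$ are short and light. Each piece attaches at a uniform vertex. The projection of the mass onto $\MM^n_\lambda$ thus evolves as an urn martingale, and its variance is $O(\lambda^{-3})$.

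\emph{Properties of the limit.} Every path in $\MM^n$, once its ends are trimmed, lies in $\MM^n_\lambda$ and hence in a critical random graph. Each of the stated properties then reduces to a bound on the expected number of some configuration of paths in that graph.

\subsection{Related work}

The proof in \cite{ABGM} starts from the metric scaling limit of critical random graphs \cite{ABG12}, of which \cite{AG} gives a more recent account. It develops a structure theory for $\R$-graphs and shows that breaking their cycles commutes with limits. It controls distances with the estimates of \cite{ABR}, controls mass by running Prim's algorithm from two vertices, and finds the dimension from the distributional results of \cite{ABG10}. None of this is needed here. We do keep the two-stage approximation of \cite{ABGM}. We also keep the idea, from \cite{ABR}, of bounding paths outside the largest component along a geometric sequence of times.

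Broutin and Marckert \cite{BM} identified $\sM$ through a construction based on convex minorants of Brownian paths, and they were the first to prove that its Hausdorff dimension is $3$. They also describe the limit for fixed surplus, using an area-biased excursion. Addario-Berry and Sen \cite{AS} showed that the measure on $\sM$ has no atoms and that $\sM$ also arises from random $3$-regular graphs. For cubic volume growth at the local scale, see \cite{Makowiec} and the references there.

Several of our tools have precedents. Biased uniform trees describe the depth-first and breadth-first spanning trees of random graphs in \cite{ABG12} and \cite{MS}. The identity \eqref{eq:formula} for the probability that a given tree is the MST is known: see Babson et al.\ \cite{Babson} and \cite[Section~4]{Tapp}. The urn is Pemantle's \cite{Pemantle}, and Curien and Haas \cite{CH}, among others, have used such urns to construct mass measures on trees. Lemma~\ref{lem:giant} is a classical type of estimate, proved by the exploration method of \cite{ML,Karp}. Our contribution is to pass to the limit in \eqref{eq:formula} in place of cycle breaking, and to reduce the rest of the theorem to the urn and to path counting.

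\section{Metric spaces and convergence}\label{sec:metric}

Let $\cM$ be the set of compact metric spaces $(X,d,\mu)$ carrying a Borel probability measure, up to measure-preserving isometry. The Gromov--Hausdorff--Prokhorov distance $\dghp(X,X')$ is the infimum, over isometric embeddings into a common space, of the larger of the Hausdorff distance between the sets and the Prokhorov distance between the measures. The space $(\cM,\dghp)$ is complete and separable \cite{Miermont,ADH}, and its topology is the one used in \cite{ABGM}. We write $aX$ for $X$ with distances multiplied by $a$. A finite tree carries its graph distance and the uniform probability measure, so that $M^n=n^{-1/3}\MM^n$.

An \emph{$\R$-tree} is a geodesic space containing no homeomorphic copy of the circle. The \emph{degree} of a point is the number of components of its complement. \emph{Leaves} have degree $1$, and the tree is \emph{binary} if no degree exceeds $3$. A Gromov--Hausdorff limit of compact $\R$-trees is an $\R$-tree \cite{EPW}. In any tree, $[x,y]$ denotes the path from $x$ to $y$.

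Let $N(X,\rho)$ be the largest size of a subset of $X$ whose mutual distances all exceed $\rho$. The lower and upper \emph{Minkowski dimensions} are the lower and upper limits of $\log N(X,\rho)/\log(1/\rho)$ as $\rho\to0$. Both are at least the Hausdorff dimension.

\begin{lemma}\label{lem:transfer}
Suppose that $X_n\convdist X$ in $\cM$.
\begin{enumerate}
\item[(i)] The distance matrix of $k$ independent samples from the measure converges in distribution, jointly with the space.
\item[(ii)] Let $O$ be an open set of $k\times k$ matrices and let $0\le j\le k$. Let $\Phi(X)$ be the $\mu^{\otimes j}$-measure of the set of $(x_1,\dots,x_j)$ that extend to a $k$-tuple with distance matrix in $O$. (For $j=0$ this is the indicator that such a $k$-tuple exists.) Then $\EE\Phi(X)\le\liminf_n\EE\Phi(X_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A deterministic convergent sequence in $\cM$ can be embedded in one space so that the sets converge in the Hausdorff sense and the measures converge weakly. Samples can then be coupled to converge almost surely. Hence the $\mu^{\otimes k}$-integral of a bounded continuous function of the distance matrix is continuous on $\cM$, which gives (i). By Fatou's lemma $\Phi$ is lower semicontinuous, which gives (ii).
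\end{proof}

We also use the following standard fact, which holds because the laws of the $X^n$ form a Cauchy sequence for the Prokhorov metric.

\begin{lemma}\label{lem:approx}
Let $X^n$ and $X^n_\lambda$ be random elements of a complete separable space with metric $\mathrm{d}$. Suppose that $X^n_\lambda\convdist X_\lambda$ for each $\lambda$, and that $\lim_{\lambda\to\infty}\limsup_n\PP(\mathrm{d}(X^n,X^n_\lambda)>\eps)=0$ for each $\eps>0$. Then there is an $X$ with $X^n\convdist X$ as $n\to\infty$ and $X_\lambda\convdist X$ as $\lambda\to\infty$.
\end{lemma}

\section{Minimum spanning trees as biased uniform trees}\label{sec:bias}

The \emph{surplus} of a connected graph with $m$ vertices and $m-1+s$ edges is $s$. Fix $s\ge0$. Take a uniform connected graph on $[m]$ with surplus $s$, give it i.i.d.\ continuous weights, and let $\TT_{m,s}$ be its MST. Thus $\TT_m:=\TT_{m,0}$ is a uniform tree on $[m]$.

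\begin{theorem}[Aldous \cite{AldousCRT}; see {\cite[Theorem 4.1]{AG}} for this form]\label{thm:crt}
We have $m^{-1/2}\TT_m\convdist\sT$ in $\cM$, where the Brownian continuum random tree $\sT$ is an $\R$-tree with an atomless measure.
\end{theorem}

\subsection{The change of measure}

Let $x_1,y_1,\dots,x_s,y_s$ be uniform elements of $[m]$, independent of each other and of $\TT_m$. Let $P_j$ be the path $[x_j,y_j]$ in $\TT_m$, and let $L_j$ be the number of edges in $P_1\cup\dots\cup P_j$, with $L_0=0$. Let $D_m$ be the event that the pairs $e_j=\{x_j,y_j\}$ are $s$ distinct edges of the complete graph, none of them in $\TT_m$. Note that $\PP(D_m)\to1$. Set
\[
\phi_m=\mathbf 1_{D_m}\prod_{j=1}^s\frac{\sqrt m}{L_j+j}.
\]

\begin{lemma}\label{lem:density}
For every function $f$, we have $\EE f(\TT_{m,s})=\EE[f(\TT_m)\phi_m]/\EE\phi_m$.
\end{lemma}

\begin{proof}
Fix a tree $\tau$ on $[m]$ and distinct edges $e_1,\dots,e_s$ outside it, and define $P_j$ and $L_j$ from these. Weight the edges of $\tau\cup\{e_1,\dots,e_s\}$ at random. The MST is $\tau$ exactly when each $e_j$ is heavier than all edges of $P_j$. This happens with $e_1,\dots,e_s$ in increasing order of weight exactly when each $e_j$ is the heaviest edge of $U_j=\bigcup_{i\le j}(P_i\cup\{e_i\})$. The event that $e_j$ is heaviest in $U_j$ has probability $1/(L_j+j)$, and it is independent of the relative order within $U_{j-1}$. Therefore
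\begin{equation}\label{eq:formula}
\PP(\text{the MST is $\tau$, and $e_1,\dots,e_s$ have increasing weights})=\prod_{j=1}^s\frac1{L_j+j}.
\end{equation}
All connected graphs of surplus $s$ are equally likely. Summing over $(e_1,\dots,e_s)$ thus shows that $\PP(\TT_{m,s}=\tau)$ is proportional to $\EE[\phi_m\mid\TT_m=\tau]$.
\end{proof}

\begin{lemma}\label{lem:ui}
For all $m$, we have $\EE[\phi_m^{3/2}]\le5^s$.
\end{lemma}

\begin{proof}
It is enough to show that, given $(x_i,y_i,P_i)_{i<j}$, the variable $Y=(\sqrt m/(L_j+j))^{3/2}$ has mean at most $5$. If $L_{j-1}+1>\sqrt m$ then $Y\le1$, so suppose that $L_{j-1}+1\le\sqrt m$.

Under the conditioning, $\TT_m$ is uniform among the trees that contain the forest on $[m]$ with edge set $\bigcup_{i<j}P_i$. The components $K$ of this forest satisfy
\[
\sum_K|K|^2=m+\sum_K|K|(|K|-1)\le m+(L_{j-1}+1)L_{j-1}\le2m.
\]
By the generalised Cayley formula \cite{Moon}, a forest on $[m]$ with $q$ components lies in exactly $m^{q-2}\prod_K|K|$ trees on $[m]$.

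If $L_j-L_{j-1}=k$, there are distinct components $K_0,\dots,K_k$ such that $x_j\in K_0$, $y_j\in K_k$, and an edge of $\TT_m$ joins each $K_{i-1}$ to $K_i$. For a given sequence of components, with sizes $b_0,\dots,b_k$, this has probability
\[
\frac{b_0b_k}{m^2}\cdot\prod_{i=1}^kb_{i-1}b_i\cdot\frac{b_0+\dots+b_k}{m^k\,b_0\cdots b_k}
=\frac{b_0+\dots+b_k}{m}\prod_{i=0}^k\frac{b_i}m .
\]
Summing over all sequences, distinct or not, bounds the conditional probability that $L_j-L_{j-1}=k$ by $(k+1)m^{-2}\sum_K|K|^2\le2(k+1)/m$. Since $L_j+j\ge k+1$ on this event, the conditional mean of $Y$ is at most
\[
1+\sum_{1\le l\le\sqrt m}\frac{2l}m\Big(\frac{\sqrt m}l\Big)^{3/2}\le5.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}

Now sample $x_1,y_1,\dots,x_s,y_s$ independently from the measure of $\sT$, and let $\ell_j$ be the length of $\bigcup_{i\le j}[x_i,y_i]$. Then $\phi=1/(\ell_1\cdots\ell_s)$ is almost surely positive and finite.

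\begin{proposition}\label{prop:surplus}
We have $\EE\phi<\infty$ and $m^{-1/2}\TT_{m,s}\convdist\sT_s$, where the law of $\sT_s$ is given by $\EE f(\sT_s)=\EE[f(\sT)\phi]/\EE\phi$.
\end{proposition}

\begin{proof}
In any tree, the point of $[x_j,y_j]$ nearest to $z$ lies at distance
\[
p_j(z)=\tfrac12\big(d(x_j,y_j)+d(x_j,z)-d(y_j,z)\big)
\]
from $x_j$. So $\ell_j-\ell_{j-1}$ equals $d(x_j,y_j)$ minus the Lebesgue measure of the union, over $i<j$, of the intervals with endpoints $p_j(x_i)$ and $p_j(y_i)$. Thus $\ell_j$ is a continuous function of the distance matrix, and the same function gives $L_j/\sqrt m$ in $m^{-1/2}\TT_m$. By Theorem~\ref{thm:crt} and Lemma~\ref{lem:transfer}(i),
\[
(m^{-1/2}\TT_m,\phi_m)\convdist(\sT,\phi).
\]
The $\phi_m$ are uniformly integrable by Lemma~\ref{lem:ui}. Hence $\EE[f(m^{-1/2}\TT_m)\phi_m]\to\EE[f(\sT)\phi]$, a finite limit, for every bounded continuous $f$, including $f=1$. Now apply Lemma~\ref{lem:density}.
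\end{proof}

\section{Convergence of the minimum spanning tree}\label{sec:conv}

\subsection{The Erd\H{o}s--R\'enyi process}

From now on the weights are exponential with mean $n$. Let $\GG(t)$ be the graph on $[n]$ formed by the edges of weight at most $t$. Its edges are present independently with probability $1-e^{-t/n}\le t/n$. Components are ranked by size, and ties are won by the component with the smallest vertex.

Paths are self-avoiding, and their length is their number of edges. For a graph $G$, let $\nu_r(G)$ be the largest number of vertex-disjoint paths of length $3r$. Let $\chi(G)$ be the sum of the squares of the component sizes. Both quantities increase with the edge set. The next two lemmas are proved in Section~\ref{sec:estimates}. Throughout, $C$ denotes an absolute constant whose value may change.

\begin{lemma}\label{lem:paths}
Let $G$ be the subgraph of $\GG(t)$ induced by a fixed set $S$. Let $c>0$ satisfy $c\ge t|S|/n$, and let $r\ge1$ be an integer.
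\begin{enumerate}
\item[(i)] The expected number of paths of length $k$ from a given vertex is at most $c^k$. If $c<1$, then $\EE\chi(G)\le n/(1-c)$.
\item[(ii)] A given vertex starts a path of length $r$ with probability at most $2c^{r/2}/r$.
\item[(iii)] $\EE\nu_r(G)\le4nc^r/r^3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:giant}
Let $t=e^\sigma$ with $\sigma>0$. The probability that $\GG(t)$ has no component of size at least $n(1-e^{-3\sigma/2})$ is at most $Ct^{11}/(n\sigma^3)$.
\end{lemma}

We need two correlation inequalities \cite[Chapter 2]{Grimmett}. Harris's inequality says that an increasing and a decreasing function of independent variables have non-positive covariance. The BK inequality says that the probability that several increasing events occur on pairwise disjoint sets of edges is at most the product of their probabilities. We also use the elementary bound
\begin{equation}\label{eq:elem}
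1-e^{-x}\ge xe^{-x/2},\qquad x\ge0.
\end{equation}

\subsection{The largest tree in the critical window}

Fix $\lambda\ge3$ and define $t_0=e^{\sigma_0}$ by $1-e^{-t_0/n}=1/n+\lambda n^{-4/3}$, so that $\sigma_0\sim\lambda n^{-1/3}$. \emph{All estimates involving both $n$ and $\lambda$ are asserted for $n$ sufficiently large in terms of $\lambda$.} Let $A$ be the vertex set of the largest component of $\GG(t_0)$. Let $\MM^n_\lambda$ be the subtree of $\MM^n$ induced by $A$, and put $M^n_\lambda=n^{-1/3}\MM^n_\lambda$.

\begin{theorem}[Aldous {\cite[Corollary 2]{Aldous97}}]\label{thm:aldous}
The rescaled size $n^{-2/3}|A|$ and the surplus of the largest component of $\GG(t_0)$ converge jointly in distribution to a pair $(\zeta_\lambda,s_\lambda)$ with values in $(0,\infty)\times\{0,1,\dots\}$.
\end{theorem}

\begin{corollary}\label{cor:window}
We have $M^n_\lambda\convdist\sM_\lambda$, where, given $(\zeta_\lambda,s_\lambda)=(z,s)$, the space $\sM_\lambda$ has the law of $\sqrt z\,\sT_s$.
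\end{corollary}

\begin{proof}
Given its vertex set, of size $m$, and its surplus $s$, the largest component is a uniform connected graph with i.i.d.\ weights. Its MST is $\MM^n_\lambda$, which is therefore a copy of $\TT_{m,s}$. Realise the convergence in Theorem~\ref{thm:aldous} almost surely and apply Proposition~\ref{prop:surplus} conditionally.
\end{proof}

\subsection{Growth beyond the critical window}

Write $d$ and $\mu$ for the metric and measure of $M^n$, and $\mu_A$ for the uniform probability measure on $A$. Let $\pi(v)$ be the vertex of $A$ nearest to $v$. Since $A$ spans a subtree, $\pi$ does not increase distances. As $t$ increases from $t_0$, the component of $\GG(t)$ containing $A$ runs through sets $A=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_\kappa=[n]$. Define
\[
h=\max_{v\in[n]}d(v,\pi(v)),\qquad
\theta_k=\frac{|B_k\setminus B_{k-1}|}{|B_k|},\qquad
J=\min\Big(1,\sum_{k=1}^\kappa\theta_k^2\Big).
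\]

\begin{proposition}\label{prop:growth}
There is an absolute constant $C_0$ such that
\[
\PP(|A|<\lambda n^{2/3})+\PP\Big(h>\frac{C_0\log\lambda}\lambda\Big)+\EE J\le\frac{C}{\lambda^3}.
\]
\end{proposition}

\begin{proof}
Put $\sigma_i=(5/4)^i\sigma_0$, $t_i=e^{\sigma_i}$ and $\lambda_i=(5/4)^i\lambda$, so that $\lambda_i^3/2\le n\sigma_i^3\le2\lambda_i^3$. Let $I=O(\log n)$ be the first index with $t_I\ge3\log n$. Treating the terms with $\sigma_i\le1$ and $\sigma_i>1$ separately gives
\begin{equation}\label{eq:sum}
\sum_{i<I}\frac{t_i^{11}}{n\sigma_i^3}\le C\sum_{i\ge0}\lambda_i^{-3}+\frac{I(3\log n)^{11}}n\le C\lambda^{-3}.
\end{equation}
Let $A_i$ be the vertex set of the largest component of $\GG(t_i)$, and let $E_i=\{|A_i|\ge n(1-e^{-3\sigma_i/2})\}$. Let $E$ be the event that $E_i$ holds for every $i<I$ and that $A_I=[n]$. The graph $\GG(t_I)$ has edge probability at least $2\log n/n$, so it is connected with probability tending to $1$ \cite{ER}. By Lemma~\ref{lem:giant} and \eqref{eq:sum}, $\PP(E^c)\le C\lambda^{-3}$. On $E_0$ we have $|A|\ge\lambda n^{2/3}$, which deals with the first term.

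\emph{The remainder is subcritical.} Let $R_i$ be the subgraph of $\GG(t_{i+1})$ induced by $[n]\setminus A_i$. Fix a set $V$, and fix weights on the edges meeting $V$ that make it a component of $\GG(t_i)$. The event $A_i=V$ then says that no component outside $V$ outranks $V$. This event is preserved when the remaining weights are raised. By Harris's inequality, conditioning on it can only lower the mean of an increasing function of the graph that $\GG(t_{i+1})$ induces outside $V$. On $E_i$ we have
\[
t_{i+1}(n-|A_i|)/n\le e^{5\sigma_i/4-3\sigma_i/2}=e^{-\sigma_i/4}.
\]
So, given $A_i$ and on $E_i$, the bounds of Lemma~\ref{lem:paths} on $\EE\chi$ and $\EE\nu_r$ hold for $R_i$ with $c=e^{-\sigma_i/4}$.

\emph{The bound on $J$.} Let $Q=\sum_{i<I}\chi(R_i)/|A_i|^2$. By Lemma~\ref{lem:paths}(i), \eqref{eq:elem} and \eqref{eq:sum},
\[
\EE[Q\mathbf 1_E]\le\sum_{i<I}\frac1{n(1-e^{-\sigma_i/4})^3}\le\sum_{i<I}\frac{64\,t_i}{n\sigma_i^3}\le C\lambda^{-3}.
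\]
Thus $E'=E\cap\{Q<1\}$ fails with probability at most $C\lambda^{-3}$. If $A_i\not\subset A_{i+1}$, then $A_{i+1}$ is connected in $R_i$ and has size at least $|A_i|$, which forces $Q\ge1$. Hence on $E'$,
\[
A=A_0\subset A_1\subset\dots\subset A_I=[n].
\]
On this event, the sets $B_k\setminus B_{k-1}$ absorbed during $(t_i,t_{i+1}]$ are disjoint, each is connected in $R_i$, and the corresponding $B_k$ contain $A_i$. Therefore $J\le Q$ on $E'$. As $J\le1$ always, $\EE J\le C\lambda^{-3}$.

\emph{The bound on $h$.} Let $r_i=\lceil24\sigma_i^{-1}\log\lambda_i\rceil$. By Lemma~\ref{lem:paths}(iii),
\[
\PP(E_i,\ \nu_{r_i}(R_i)\ge1)\le4n\sigma_i^3\lambda_i^{-6}\le8\lambda_i^{-3}.
\]
So, outside an event of probability $C\lambda^{-3}$, the event $E'$ holds and no $R_i$ has a path of length $3r_i$. The path in $\MM^n$ from a vertex of $A_{i+1}\setminus A_i$ to $A_i$ lies in $R_i$ apart from its last edge, so it then has length at most $3r_i$. Consequently
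\[
h\le n^{-1/3}\sum_{i<I}3r_i\le 3In^{-1/3}+C\sum_{i\ge0}\frac{\log\lambda_i}{\lambda_i}\le\frac{C_0\log\lambda}\lambda.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:packing}
Let $\rho_\lambda=(2C_0\log\lambda+7)/\lambda$. For all $x\ge1$,
\[
\PP(N(M^n,\rho_\lambda)>x)\le C\lambda^{-3}+C\lambda^3/x.
\]
In particular, the sequence $(N(M^n,\eps))_{n\ge1}$ is tight for each $\eps>0$.
\end{corollary}

\begin{proof}
Let $r=\lceil n^{1/3}/\lambda\rceil$ and suppose that $h\le C_0\lambda^{-1}\log\lambda$. Take two or more points with mutual distances above $\rho_\lambda$. Their images under $\pi$ are more than $6r$ edges apart. Each image therefore starts a path of length $3r$ in $\MM^n_\lambda\subset\GG(t_0)$, and these paths are vertex-disjoint. Lemma~\ref{lem:paths}(iii) gives $\EE\nu_r(\GG(t_0))\le4nt_0^r/r^3\le C\lambda^3$, and Markov's inequality yields the bound. For tightness, take first $\lambda$ and then $x$ large.
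\end{proof}

\subsection{The mass measure}

Let $\Pi(t)$ be the partition of $[n]$ into the components of $\GG(t)$. Exponential weights have no memory. So after each merger, the next edge kept by Kruskal's algorithm is uniform among the edges joining distinct blocks. It is independent of the waiting time, whose law depends only on the current partition. It follows that, given the entire process $\Pi$, the edges of $\MM^n$ are independent, each being uniform among the edges between the two blocks it merges.

Let $\cF$ be generated by $\Pi$ and $\MM^n_\lambda$. The sets $B_k$, and hence $J$, are $\cF$-measurable.

\begin{lemma}\label{lem:urn}
For $\cF$-measurable sets $S\subset A$ and $D\subset A^2$,
\[
\EE[\pi_*\mu(S)\mid\cF]=\mu_A(S),\qquad
\EE[(\pi_*\mu)^{\otimes2}(D)\mid\cF]\le\mu_A^{\otimes2}(D)+J.
\]
In particular, $\pi_*\mu(S)$ has conditional variance at most $J$.
\end{lemma}

\begin{proof}
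Condition on $\cF$. Let $\mu_k$ be the image under $\pi$ of the uniform probability measure on $B_k$, so that $\mu_0=\mu_A$ and $\mu_\kappa=\pi_*\mu$. The set $B_k\setminus B_{k-1}$ attaches at a uniform vertex $u_k$ of $B_{k-1}$, independently of $u_1,\dots,u_{k-1}$, and all its vertices project to $\pi(u_k)$. Hence
\[
\mu_k=(1-\theta_k)\mu_{k-1}+\theta_k\delta_{\pi(u_k)},
\]
and $\pi(u_k)$ has law $\mu_{k-1}$ given $u_1,\dots,u_{k-1}$. So $\mu_k(S)$ is a martingale. Expanding the product shows that the conditional mean of $\mu_k^{\otimes2}(D)$ is at most $(1-\theta_k^2)\mu_{k-1}^{\otimes2}(D)+\theta_k^2$. Iterating gives the second claim, which is trivial when $J=1$. For the variance, take $D=S\times S$.
\end{proof}

\begin{theorem}\label{thm:conv}
There is a random element $\sM$ of $\cM$ such that $M^n\convdist\sM$ as $n\to\infty$ and $\sM_\lambda\convdist\sM$ as $\lambda\to\infty$.
\end{theorem}

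\begin{proof}
Fix $\eps>0$. Using a maximal $\eps$-separated set, chosen as a function of $\MM^n_\lambda$, partition $A$ into sets $S_1,\dots,S_q$ of diameter at most $2\eps$, where $q\le N(M^n,\eps)$. Put $\Delta=\sum_i|\pi_*\mu(S_i)-\mu_A(S_i)|$. The Prokhorov distance from $\mu$ to $\pi_*\mu$ is at most $h$, and that from $\pi_*\mu$ to $\mu_A$ is at most $2\eps+\Delta$. Therefore
\[
\dghp(M^n,M^n_\lambda)\le h+2\eps+\Delta.
\]
Lemma~\ref{lem:urn} gives $\EE[\Delta\mid\cF]\le q\sqrt J$, so for every $x$,
\[
\PP(\dghp(M^n,M^n_\lambda)>4\eps)\le\PP(h>\eps)+\PP(N(M^n,\eps)>x)+\frac x\eps\sqrt{\EE J}.
\]
Let $n$, then $\lambda$, then $x$ tend to infinity. The right side vanishes by Proposition~\ref{prop:growth} and Corollary~\ref{cor:packing}. Corollary~\ref{cor:window} and Lemma~\ref{lem:approx} complete the proof.
\end{proof}

\begin{remark}
Although it is not needed for Theorem~\ref{thm:main}, Section~\ref{sec:bias} also gives the convergence of the whole critical forest in \cite[Theorem~1.2]{ABGM}. There $\lambda\in\R$, vertices have mass $n^{-2/3}$, and sequences of trees are compared in the $\ell^4$ norm of their GHP distances.

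Given the sizes $m_i$ and surpluses $s_i$ of the components, the trees are independent copies of $\TT_{m_i,s_i}$. The pairs $(n^{-2/3}m_i,s_i)$ converge jointly, with the sizes converging in $\ell^2$ \cite[Corollary~2]{Aldous97}. So the first $k$ trees converge jointly for each $k$, and the remaining masses are negligible as $k\to\infty$.

For the remaining diameters we use two more classical facts: $\max_is_i$ is tight \cite{LPW}, and $m^{-1/2}\diam(\TT_m)$ has bounded moments of every order \cite{ADJ}. Since $\EE\phi_m\to\EE\phi>0$, Lemmas~\ref{lem:density} and~\ref{lem:ui} and H\"older's inequality give $\EE[\diam(\TT_{m,s})^4]\le C_sm^2$, with $C_s$ depending only on $s$. The sum over $i>k$ of the fourth powers of the rescaled diameters thus has conditional mean at most $\sum_{i>k}C_{s_i}(n^{-2/3}m_i)^2$. This is negligible in probability as $k\to\infty$, and Lemma~\ref{lem:approx} applies.
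\end{remark}

\section{Properties of the limit}\label{sec:properties}

Together with Theorem~\ref{thm:conv}, the two results of this section prove Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:binary}
Almost surely, $\sM$ is a binary $\R$-tree whose leaves have full measure.
\end{theorem}

\begin{proof}
Replacing the edges of $M^n$ by segments gives an $\R$-tree within Hausdorff distance $n^{-1/3}$ of $M^n$. Hence $\sM$ is an $\R$-tree.

We first observe that in $M^n$,
\begin{equation}\label{eq:trim}
\text{if $w\in[y,z]$ and $d(w,y),d(w,z)>h$, then $w\in A$.}
\end{equation}
Otherwise $w$ would separate the connected set $A$ from one of $y$ and $z$, and that vertex would be farther than $h$ from $A$.

Fix $\eps>0$ and $0<\delta\le\eps/6$, and let $r=\lfloor\eps n^{1/3}/2\rfloor$. Take $\lambda$ so large that $C_0\lambda^{-1}\log\lambda\le\eps/4$; then $\PP(h>\eps/4)\le C\lambda^{-3}$. For $i\in\{0,2\}$, an \emph{$i$-fork at $u$} consists of the following paths, all edge-disjoint: a path of length at most $2\delta n^{1/3}$ (possibly zero) from $u$ to some vertex $v$, two paths of length $r$ from $v$, and $i$ paths of length $r$ from $u$. Let $Z_i$ be the number of vertices at which $\GG(t_0)$ has an $i$-fork. Sum over the path from $u$ to $v$, and apply the BK inequality and Lemma~\ref{lem:paths}(i),(ii). For large $n$ this gives
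\begin{equation}\label{eq:fork}
\EE Z_i\le n\,(2\delta n^{1/3}+1)\,t_0^{2\delta n^{1/3}}\Big(\frac{2t_0^{r/2}}r\Big)^{i+2}\le C_{\lambda,\eps}\,\delta\,n^{(2-i)/3},
\end{equation}
where $C_{\lambda,\eps}$ depends only on $\lambda$ and $\eps$.

\emph{Degrees.} Let $O_{\eps,\delta}$ be the set of spaces containing four points whose six mutual distances $d_{ij}$ lie in $(2\eps-\delta,2\eps+\delta)$. Suppose that $M^n\in O_{\eps,\delta}$. Label the points so that $[x_1,x_2]$ and $[x_3,x_4]$ share no edge, and let $[u,v]$ be the shortest path from the first of these to the second. Then
\[
d(u,v)=\tfrac12(d_{13}+d_{24}-d_{12}-d_{34})<2\delta,\qquad
d(x_1,u)=\tfrac12(d_{12}+d_{13}-d_{23})>3\eps/4,
\]
and likewise $d(x_2,u)$, $d(x_3,v)$ and $d(x_4,v)$ exceed $3\eps/4$. If $h\le\eps/4$, then \eqref{eq:trim} yields a $2$-fork in $\MM^n_\lambda$. By Lemma~\ref{lem:transfer}(ii) and \eqref{eq:fork},
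\[
\PP(\sM\in O_{\eps,\delta})\le C\lambda^{-3}+C_{\lambda,\eps}\delta.
\]
Letting $\delta\to0$ and then $\lambda\to\infty$ gives $\PP(\sM\in\bigcap_\delta O_{\eps,\delta})=0$. An $\R$-tree with a point of degree at least $4$ belongs to this intersection for some rational $\eps$. So $\sM$ is binary.

\emph{Leaves.} Let $W_{\eps,\delta}(X)$ be the set of $x\in X$ for which there are $y,z$ with
\[
d(x,y)>\eps,\qquad d(x,z)>\eps,\qquad d(x,y)+d(x,z)-d(y,z)<2\delta.
\]
Let $S\subset A$ be the $\cF$-measurable set of vertices at which $\MM^n_\lambda$ has a $0$-fork, so that $|S|\le Z_0$. Suppose that $h\le\eps/4$ and $x\in W_{\eps,\delta}(M^n)$. The vertex $v$ of $[y,z]$ nearest to $x$ satisfies $d(x,v)<\delta$ and $d(v,y),d(v,z)>3\eps/4$. By \eqref{eq:trim}, $\MM^n_\lambda$ contains $v$ and the $r$ edges of $[y,z]$ on each side of it. As $\pi(x)\in[x,v]$, we get $\pi(x)\in S$. Lemma~\ref{lem:urn}, Proposition~\ref{prop:growth} and \eqref{eq:fork} now give
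\[
\EE\,\mu(W_{\eps,\delta}(M^n))\le\PP(h>\eps/4)+\EE\,\mu_A(S)
\le C\lambda^{-3}+\frac{\EE Z_0}{\lambda n^{2/3}}\le C\lambda^{-3}+C_{\lambda,\eps}\delta.
\]
By Lemma~\ref{lem:transfer}(ii) the same bound holds for $\sM$. Taking limits as before, $\bigcap_\delta W_{\eps,\delta}(\sM)$ is almost surely a null set. Every point of degree at least $2$ lies in this set for some rational $\eps$. There is no point of degree $0$, since $\sM$ is not a singleton by Theorem~\ref{thm:dim} below.
\end{proof}

\begin{theorem}\label{thm:dim}
Two independent samples $\xi,\xi'$ from the measure of $\sM$ satisfy $\PP(d(\xi,\xi')<\rho)\le C\rho^3$ for all $\rho>0$. Almost surely, the Hausdorff dimension and both Minkowski dimensions of $\sM$ equal $3$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} We may assume that $\rho=1/\lambda$ with $\lambda\ge3$. In $M^n$, let $D=\{(u,v)\in A^2:d(u,v)<1/\lambda\}$. Each pair in $D$ is joined in $\GG(t_0)$ by a path of length less than $n^{1/3}/\lambda$. By Lemma~\ref{lem:paths}(i),
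\[
\EE|D|\le n\sum_{0\le k<n^{1/3}/\lambda}t_0^k\le Cn^{4/3}/\lambda.
\]
Since $\pi$ does not increase distances, Lemma~\ref{lem:urn} and Proposition~\ref{prop:growth} give
\[
\EE\,\mu^{\otimes2}\{d<1/\lambda\}\le\EE\,(\pi_*\mu)^{\otimes2}(D)
\le\frac{\EE|D|}{\lambda^2n^{4/3}}+\PP(|A|<\lambda n^{2/3})+\EE J\le C\lambda^{-3}.
\]
Lemma~\ref{lem:transfer}(ii) transfers this bound to $\sM$, which proves the first claim. It follows that for each $\alpha\in(0,3)$, the energy $\iint d(x,y)^{-\alpha}$ of the measure of $\sM$ has finite mean. A metric space carrying a probability measure of finite $\alpha$-energy has Hausdorff dimension at least $\alpha$ \cite[Theorem~4.27]{MP}. So the Hausdorff dimension is at least $3$.

\emph{Upper bound.} Apply Corollary~\ref{cor:packing} with $\lambda=2^k$ and $x=k^28^k$. By Lemma~\ref{lem:transfer}(ii),
\[
\PP\big(N(\sM,\rho_{2^k})>k^28^k\big)\le C8^{-k}+Ck^{-2}.
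\]
By the Borel--Cantelli lemma, almost surely $N(\sM,\rho_{2^k})\le k^28^k$ for all large $k$. Since $\log(1/\rho_{2^k})\sim k\log2$ and $N(\sM,\cdot)$ is monotone, the upper Minkowski dimension is at most $3$.
\end{proof}

\section{Paths and components in the random graph}\label{sec:estimates}

It remains to prove the two estimates stated at the start of Section~\ref{sec:conv}.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(i) There are at most $|S|^k$ possible paths, each present with probability at most $(t/n)^k$. Since $\chi(G)$ counts ordered pairs of connected vertices, $\EE\chi(G)\le n\sum_{k\ge0}c^k$.

(ii) We use the usual recursion for the survival of a branching process. Let $a_r$ be the probability in question, with $a_0=1$; we may assume that $a_r>0$. A vertex $v$ starts a path of length $k$ exactly when it is adjacent to one of the $Z$ vertices that start a path of length $k-1$ in $G-v$. The variable $Z$ is independent of the edges at $v$, and $\EE Z\le|S|a_{k-1}$. By Jensen's inequality,
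\[
a_k=\EE[1-e^{-tZ/n}]\le1-e^{-ca_{k-1}}.
\]
For $x>0$ we have $1/(1-e^{-x})=\frac12+\frac12\coth(x/2)\ge\frac12+\frac1x$. Hence $1/a_k\ge\frac12+1/(ca_{k-1})$ for $k\le r$. Iterating and using the arithmetic--geometric mean inequality gives
\[
\frac1{a_r}\ge\frac12\sum_{k=0}^rc^{-k}\ge\frac{r+1}2\,c^{-r/2}.
\]

(iii) A path of length $3r$ contains at least $r$ vertices that start two edge-disjoint paths of length $r$. By the BK inequality, the expected number of such vertices in $G$ is at most $na_r^2$. Hence $\EE\nu_r(G)\le na_r^2/r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:giant}]
Explore $\GG(t)$ in $n$ steps. At each step, process one discovered but unprocessed vertex by discovering all its undiscovered neighbours. If no such vertex is available, first declare the smallest undiscovered vertex discovered. A component is completed at step $j$ exactly when only $j$ vertices have been discovered by the end of that step.

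The exploration can be generated from i.i.d.\ uniform variables $(U_v)_{v\in[n]}$ on $[0,1]$. At step $j$, declare an undiscovered $v$ to be a neighbour of the processed vertex if $U_v\le1-e^{-tj/n}$. Given the past, these events are independent with probability $1-e^{-t/n}$, as they should be. Let $F_n$ be the empirical distribution function of the $U_v$. After step $j$, at least $nF_n(1-e^{-tj/n})$ vertices have been discovered. So a component can be completed at step $xn$ only if
\begin{equation}\label{eq:dev}
u-F_n(u)\ge g(x),\qquad\text{where }u=1-e^{-tx}\text{ and }g(x)=1-e^{-tx}-x.
\end{equation}

Let $a=e^{-3\sigma/2}-e^{-7\sigma/4}$ and $b=1-e^{-7\sigma/4}$. If no component is completed during $[an,bn]$, then some component has size at least $(b-a)n=n(1-e^{-3\sigma/2})$. It therefore suffices to bound the probability that \eqref{eq:dev} holds for some $x\in[a,b]$.

We have $a\ge\sigma t^{-2}/4$ and $b\le2\sigma$. By \eqref{eq:elem}, $tb\ge\frac74\sigma e^{\sigma/8}\ge\frac74\sigma+\frac15\sigma^2$. Hence
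\[
g(b)=e^{-7\sigma/4}-e^{-tb}\ge t^{-2}(1-e^{-\sigma^2/5})\ge t^{-2}\frac{\sigma^2/5}{1+\sigma^2/5}\ge\frac{\sigma^2}{5t^3}.
\]
As $g$ is concave and $g(0)=0$, we obtain $g(x)\ge(a/b)g(b)\ge\sigma^2/(40t^5)$ on $[a,b]$. On this interval, $u\le tb\le2t\sigma$.

Finally, $(F_n(u)-u)/(1-u)$ is a martingale in $u\in[0,1)$ with variance $u/(n(1-u))$. For $u_0\le1/2$, Doob's inequality gives $\EE\sup_{u\le u_0}(F_n(u)-u)^2\le8u_0/n$. By the symmetry $u\mapsto1-u$, the supremum over all of $[0,1]$ has second moment at most $8/n$. So the bound $16u_0/n$ holds for every $u_0>0$. Taking $u_0=2t\sigma$, Markov's inequality bounds the required probability by
\[
\frac{32t\sigma}n\Big(\frac{40t^5}{\sigma^2}\Big)^2=\frac{Ct^{11}}{n\sigma^3}.\qedhere
\]
\end{proof}

\end{document}
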